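\documentclass[a4paper,reqno,10pt]{amsart}

\usepackage[a4paper,scale={0.72},marginratio={1:1}]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{dsfont}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\ind}{{\mathds 1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sfG}{\mathsf{G}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\Trel}{T_{\mathrm{rel}}}
\newcommand{\Tmix}{T_{\mathrm{mix}}}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1.}}

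\title[Relaxation of delocalized pinning models]{On the relaxation time of pinning models\\ in the delocalized phase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the heat-bath dynamics of a simple random walk bridge of length $N$ which is repelled by the horizontal axis and may lie on either side of it. We prove that the relaxation time is of order $N^{5/2}\log N$; the exponent was only known to lie between $5/2$ and $9/2$. We also find the order of the next relaxation time and the mixing profile. For bounded i.i.d.\ disorder, the exponent $5/2$ holds up to the quenched critical point (excluded), but the logarithm disappears at the annealed critical point.
\end{abstract}

\maketitle

\section{Introduction}

In the delocalized phase of a pinning model, a typical path touches the axis only near its endpoints, and lies either above or below it. This paper determines how long the Glauber dynamics takes to change side.

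\smallskip

In Section~\ref{sec:det} we consider deterministic repulsive environments. We prove that the relaxation time is of order $N^{5/2}\log N$, while all other modes relax in time $O(N^2\log N)$. For constant environments, this settles the problem left open in \cite{cf:CMT,cf:CLMST}: the predicted exponent $5/2$ is correct, but \emph{the pure power $N^{5/2}$ is not}.

\smallskip

In Section~\ref{sec:dis} we turn to \emph{disordered} pinning models. The relaxation time is of order $N^{5/2}\log N$ below the annealed critical point, and of order $N^{5/2}$ between the annealed and the quenched critical points. Thus the annealed critical point is visible in the quenched dynamics.

\smallskip

Our starting point is the decomposition of a path into independent excursions, given its zeros, which was used in \cite{cf:Car} to prove tightness for pinning models in an arbitrary environment. The new ingredient is a sharp estimate for the cost of moving a zero, given in Section~\ref{sec:move}. The theorems are then proved in Sections~\ref{sec:prgap}, \ref{sec:prmix} and~\ref{sec:prdis}.

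\section{Heat-bath dynamics with a repulsive line}\label{sec:det}

Let $(S_n)_{n\ge0}$ be the simple random walk, and let $K(n)$, $n\in2\N$, be the probability that its first return to $0$ occurs at time $n$. Recall that $K$ is decreasing and $K(n)\asymp n^{-3/2}$. The length $N$ and the positions of zeros are always even. We set
\[
\Omega_N:=\big\{\eta\in\Z^{\{0,\dots,N\}}:\ \eta_0=\eta_N=0,\ |\eta_i-\eta_{i-1}|=1\ \ \forall i\big\}\,.
\]
Given a bounded real sequence $\xi=(\xi_n)$, called \emph{environment}, the \emph{pinning model} is the law
\[
\pi(\eta):=\frac{w(\eta)}{Z_N}\,,\qquad w(\eta):=2^{-N}\exp\Big(\sum_{n=1}^N\xi_n\ind_{\{\eta_n=0\}}\Big)\,,\qquad Z_N:=\sum_{\eta\in\Omega_N}w(\eta)\,.
\]
We write $Z^\xi_{a,b}$ for the partition function of length $b-a$ in the environment $(\xi_{a+n})_{n}$, with $Z^\xi_{a,a}:=1$. An \emph{excursion} is a portion of path between consecutive zeros, and $\cN(\eta)$ is the number of excursions of $\eta$.

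In the \emph{heat-bath dynamics}, each height $\eta_i$, $0<i<N$, is resampled at rate one from $\pi(\,\cdot\,|\,\eta_j,\,j\ne i)$. This chain is reversible. We denote its semigroup by $P_t$ and its Dirichlet form by
\[
\cE(f):=\sum_{i=1}^{N-1}\pi\big(\Var(f\,|\,\eta_j,\,j\ne i)\big)\,.
\]
Let $0=\gamma_0<\gamma_1\le\gamma_2\le\dots$ be the eigenvalues of minus the generator. The \emph{relaxation time} is $\Trel:=1/\gamma_1$. The \emph{mixing time} $\Tmix(\epsilon)$ is the first $t$ such that $\max_\eta\|P_t(\eta,\cdot)-\pi\|_{TV}\le\epsilon$.

\begin{assumption}\label{ass}
The environment $\xi$ is bounded, and there are $\delta>0$ and $C<\infty$ such that $Z^{\xi+\delta}_{a,b}\le C\,K(b-a)$ for all $0\le a<b$.
\end{assumption}

Among $j$ excursions of total length $n$, one has length at least $n/j$. Hence
\begin{equation}\label{eq:conv}
K^{*j}(n)\le C\,j^{5/2}K(n)\,,
\end{equation}
and Assumption~\ref{ass} holds for every bounded $\xi$ with $\sup_n\xi_n<0$. The basic example is the \emph{homogeneous model} $\xi_n\equiv\log\lambda$, with $\lambda\in(0,1)$.

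\smallskip

Our main result is the following.

\begin{theorem}\label{th:gap}
Under Assumption~\ref{ass}, there are $c,C\in(0,\infty)$ such that for all large $N$
\[
c\,N^{5/2}\log N\le\Trel\le C\,N^{5/2}\log N\,,\qquad c\,N^2\log N\le\frac1{\gamma_2}\le C\,N^2\log N\,.
\]
\end{theorem}

The homogeneous model was studied by Caputo, Martinelli and Toninelli \cite{cf:CMT}. They showed that $\Trel=O(N^2)$ if $\lambda\ge1$, or in the presence of a hard wall (see \cite{cf:Lac,cf:Yan} for finer results with a wall). For $\lambda<1$ they showed that $\Trel$ is at least $N^{5/2}$ divided by a power of $\log N$. Caputo, Lacoin, Martinelli, Simenhaus and Toninelli \cite{cf:CLMST} then proved that the mixing time lies between $N^{5/2}$ and $N^{9/2}$, up to lower order corrections. They also proved that the tunneling time between the two sides is asymptotically exponential with mean $2\Trel$. To our knowledge, these bounds had not been improved.

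\begin{remark}\label{rem:log}
The exponent $5/2$ is explained by a heuristic from \cite{cf:CMT,cf:CLMST}: a single crossing point has to diffuse through the system, and a crossing in the bulk has probability of order $N^{-1/2}$. The logarithm appears because the crossing point drags the two adjacent excursions. Moving it by one step changes the law of the height at distance $2^k$ by a relative amount $2^{-k}$, and this height relaxes in time $4^k$. Each dyadic scale thus contributes a friction of order $(2^{-k})^2\,4^k=1$.
\end{remark}

We next describe the approach to equilibrium from an arbitrary path. We set $\sgn(0):=0$ and
\[
t_N:=N^{12/5}(\log N)^3\,,
\]
so that $t_N=o(\Trel)$ by Theorem~\ref{th:gap}.

\begin{theorem}\label{th:mix}
Under Assumption~\ref{ass}, there are functions $m_N:\Omega_N\to[-1,1]$, with $\max m_N\to1$, such that
\[
\lim_{N\to\infty}\ \max_{\zeta\in\Omega_N}\ \sup_{t\ge3t_N}\ \Big\|P_t(\zeta,\cdot)-\big(1+m_N(\zeta)\,e^{-t/\Trel}\,\sgn(\eta_{N/2})\big)\,\pi\Big\|_{TV}=0\,.
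\]
In particular, for $\epsilon\in(0,\frac12)$ we have $\Tmix(\epsilon)\sim\Trel\log\frac1{2\epsilon}\asymp N^{5/2}\log N$.
\end{theorem}

For the homogeneous model, the two-state picture behind this statement goes back to \cite{cf:CLMST}, where the order of $\Trel$ was left undetermined.

\section{Disordered pinning models}\label{sec:dis}

Let $(\omega_n)_{n\in\Z}$ be bounded, non-constant i.i.d.\ random variables with law $\bbP$, and take $\xi_n=\omega_n+h$. The \emph{quenched} and \emph{annealed} critical points are
\[
h_c:=\sup\Big\{h:\ \lim_{N\to\infty}\tfrac1N\log Z_N=0\ \ \bbP\text{-a.s.}\Big\}\,,\qquad h_a:=-\log\bbE[e^{\omega_1}]
\]
(see \cite{cf:Gia} for background). It is known that $h_a<h_c$ \cite{cf:GLT}.

Assumption~\ref{ass} fails as soon as $\xi_1>0$ with positive probability, because of rare attractive stretches. We use instead a theorem of Mourrat \cite{cf:Mou}:
\begin{equation}\label{eq:mou}
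\forall h<h_c:\qquad\sum_{n\in2\N}Z^{\omega+h}_{0,n}<\infty\qquad\bbP\text{-a.s.}
\end{equation}
For positive random variables, we write $U_N\lesssim_\bbP V_N$ if $U_N/V_N$ is bounded in probability, and $U_N\asymp_\bbP V_N$ if this holds in both directions.

\begin{theorem}\label{th:dis}
For every $h<h_c$ we have $N^{5/2}\lesssim_\bbP\Trel\lesssim_\bbP N^{5/2}\log N$. More precisely,
\[
\Trel\ \asymp_\bbP\ \begin{cases}N^{5/2}\log N&\text{if }\ h<h_a\,,\\[2pt] N^{5/2}&\text{if }\ h_a<h<h_c\,.\end{cases}
\]
\end{theorem}

When $h>h_a$, a long window typically contains a stretch whose partition function is much larger than the length of the window. The large scales in Remark~\ref{rem:log} can be rearranged while the crossing point waits in such a stretch, and the total friction becomes bounded.

\begin{remark}
We do not determine the exact order of $\Trel$ at $h=h_a$, and we do not treat $h=h_c$. For the homogeneous model we expect that $\Trel/(N^{5/2}\log N)$ converges, but we do not prove it.
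\end{remark}

\section{Moving a zero}\label{sec:move}

We write $\lesssim$ for inequalities up to a constant which depends only on $\sup|\xi_n|$ and $\delta$, and on the constant in Assumption~\ref{ass} when this is in force.

If $\eta_{i-1}=\eta_{i+1}$, let $\eta^i$ be the path obtained by replacing $\eta_i$ with $2\eta_{i-1}-\eta_i$ (a \emph{flip}). Otherwise let $\eta^i:=\eta$. We set $\nabla_if(\eta):=f(\eta^i)-f(\eta)$ and $|\nabla f|^2:=\sum_i(\nabla_if)^2$. A flip changes $w$ by a bounded factor, hence
\begin{equation}\label{eq:G}
\sfG:=\sum_{\eta\in\Omega_N}w(\eta)\,|\nabla f|^2(\eta)\ \asymp\ Z_N\,\cE(f)\,.
\end{equation}

By the ballot theorem, the walk started at $z\ge1$ first hits $0$ at time $r$ with probability $q_r(z):=\frac zr\P(S_r=z)$. For $z\le r+2$ with the parity of $r$, this gives
\begin{equation}\label{eq:ratio}
\frac{q_r(z)}{q_{r+2}(z)}=\frac{(r+2)^2-z^2}{r(r+1)}\,.
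\end{equation}
Let $u_n$ be the uniform law on positive excursions of length $n$. Since $\P(S_r=z)\lesssim r^{-1/2}e^{-z^2/(2r)}$,
\begin{equation}\label{eq:one}
u_n(\eta_i=z)=\frac{2\,q_i(z)\,q_{n-i}(z)}{K(n)}\lesssim\frac{z^2}{j^{3/2}}\,e^{-z^2/(2j)}\,,\qquad j:=\min\{i,n-i\}\,.
\end{equation}

We use the \emph{monotone coupling} of heat-bath chains, in which all copies share the same clocks and the same uniform variables. It preserves the pointwise order: two ordered paths with the same neighbors at $i$ receive the same value, and if the neighbors differ then no update at $i$ can break the order.

The first lemma is Wilson's argument \cite{cf:Wil}, used above a wall as in \cite{cf:CMT}, with site-dependent rates.

\begin{lemma}\label{lem:poinc}
Let $u$ be the uniform law on nearest-neighbor paths $(\eta_0,\dots,\eta_n)$ with given non-negative endpoints and with $\eta_1,\dots,\eta_{n-1}>0$. Then
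\begin{equation}\label{eq:poinc}
\Var_u(f)\le\sum_{i=1}^{n-1}i(n-i)\,u\big((\nabla_if)^2\big)\,.
\end{equation}
Moreover, two coupled copies of the rate-one heat-bath chain for $u$, started from ordered paths, differ at time $t$ with probability at most $n^4e^{-4t/n^2}$.
\end{lemma}

\begin{proof}
We may assume $n\ge3$. After an update, the mean of $\eta_i$ is $\frac12(\eta_{i-1}+\eta_{i+1})+\ind_{\{\eta_{i-1}=\eta_{i+1}=1\}}$, and the indicator is a non-increasing function of the path. Update site $i$ at rate $c_i$ and let $A:=\sum_ig_i\eta_i$, where $c_ig_i=i(n-i)$. The discrete Laplacian of $i(n-i)$ is $-2$. So the generator applied to $A$ equals $-\sum_{i=1}^{n-1}\eta_i$ plus a non-increasing function.

It follows that the mean difference of $A$ between ordered copies decays at rate at least $1/\max_ig_i$. The choice $c_i=1$ gives the second claim. The choice $g_i=1$ shows that the chain with rates $i(n-i)$ has spectral gap at least $1$, which gives \eqref{eq:poinc}.
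\end{proof}

An excursion of length $n$ with $\eta_3=1$ becomes, after a flip at site $2$, a two-step excursion followed by an excursion of length $n-2$. We therefore need the effect of conditioning on $\{\eta_3=1\}$. For $n\ge4$ and $k\ge1$ we set
\[
m_k:=\min\{2^k+1,n-1\}\,,\qquad R_k:=\frac{u_n(\eta_3=1\,|\,\eta_j,\,j\ge m_k)}{u_n(\eta_3=1)}\,,\qquad\Delta_k:=R_k-R_{k+1}\,.
\]
Note that $\Delta_k=0$ for $2^k+1\ge n-1$, that $u_n(\Delta_k\,|\,\eta_j,\,j\ge m_{k+1})=0$, and that
\begin{equation}\label{eq:tele}
u_n(f\,|\,\eta_3=1)-u_n(f)=\sum_{k\ge1}u_n(f\Delta_k)\,.
\end{equation}

\begin{lemma}\label{lem:shift}
We have $u_n(\eta_3=1)\ge\frac14$ and
\begin{equation}\label{eq:scale}
u_n(\Delta_k^2)\lesssim4^{-k}\,,\qquad u_n(f\Delta_k)^2\lesssim\sum_{i<m_{k+1}}\frac i{2^k}\,u_n\big((\nabla_if)^2\big)\,.
\end{equation}
Consequently, $\big(\sum_k|u_n(f\Delta_k)|\big)^2\lesssim(\log n)\,u_n(|\nabla f|^2)$.
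\end{lemma}

\begin{proof}
By \eqref{eq:ratio}, for $3\le m\le n-1$,
\begin{equation}\label{eq:cond}
u_n(\eta_3=1\,|\,\eta_j,\,j\ge m)=\frac{q_{m-2}(\eta_m)}{4\,q_m(\eta_m)}=\frac{m^2-\eta_m^2}{4(m-1)(m-2)}\,.
\end{equation}
For $m=n-1$ we get $u_n(\eta_3=1)=\frac n{4(n-3)}\ge\frac14$. By \eqref{eq:one} we have $u_n(\eta_m^4)\lesssim m^2$. Hence, when $\Delta_k\ne0$, we get $u_n(\Delta_k^2)\le\Var(R_k)\lesssim m_k^{-2}\le4^{-k}$.

Since $\Delta_k$ is conditionally centered, Cauchy--Schwarz and \eqref{eq:poinc} on $[0,m_{k+1}]$ give
\[
u_n(f\Delta_k)^2\le u_n(\Delta_k^2)\;u_n\big(\Var(f\,|\,\eta_j,\,j\ge m_{k+1})\big)\lesssim4^{-k}\,m_{k+1}\sum_{i<m_{k+1}}i\,u_n\big((\nabla_if)^2\big)\,,
\]
which proves \eqref{eq:scale}. Finally, only $O(\log n)$ values of $k$ contribute, and $\sum_{k:\,m_{k+1}>i}i\,2^{-k}\lesssim1$ for each $i$. The last claim follows by Cauchy--Schwarz in $k$.
\end{proof}

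Fix an even $n\ge2$ and two signs $s,s'$, possibly equal. For $0<x<n$, let $E_x\subset\Omega_n$ be the set of paths made of an excursion of sign $s$ on $[0,x]$ and an excursion of sign $s'$ on $[x,n]$. Let $E_0$ (resp.\ $E_n$) be the set of single excursions of sign $s'$ (resp.\ $s$). Let $\nu_x$ be the uniform law on $E_x$, and note that
\begin{equation}\label{eq:vx}
v_x:=2^{-n}|E_x|\ \asymp\ n^{-3/2}\big(1+\min\{x,n-x\}\big)^{-3/2}\,.
\end{equation}

\begin{proposition}\label{pr:move}
For $f:\Omega_n\to\R$, set $F(x):=\nu_x(f)$ and $G_n(f):=2^{-n}\sum_{\eta:\,\cN(\eta)\le3}|\nabla f|^2(\eta)$. Then
\begin{align}
v_x\big(F(x)-F(0)\big)^2&\lesssim n\log n\;G_n(f)\qquad\text{for }x\le n/2\,,\label{eq:down}\\
K(n)\big(F(n)-F(0)\big)^2&\lesssim n^{5/2}\log n\;G_n(f)\,.\label{eq:across}
\end{align}
For $x\ge n/2$, the bound \eqref{eq:down} holds with $F(n)$ in place of $F(0)$.
\end{proposition}

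\begin{proof}
Fix $0\le x\le n-2$. Sample uniformly an excursion of sign $s$ on $[0,x]$ and one of sign $s'$ on $[x+2,n]$, omitting either of them if its length is zero. Fill $[x,x+2]$ with the two-step excursion of sign $s$, resp.\ $s'$, and call the resulting path $\zeta$, resp.\ $\zeta'$. These paths are equal or differ by one flip.

Flipping $\zeta$ at $x$ gives a path with law $\nu_{x+2}(\,\cdot\,|\,|\eta_{x-1}|=1)$. Flipping $\zeta'$ at $x+2$ gives a path with law $\nu_x(\,\cdot\,|\,|\eta_{x+3}|=1)$. (The first flip and conditioning are omitted if $x=0$, the second ones if $x=n-2$.) Let $\Lambda_x$ be the mean of $|\nabla f|^2(\zeta)+|\nabla f|^2(\zeta')$. By \eqref{eq:tele},
\begin{equation}\label{eq:onestep}
|F(x+2)-F(x)|\lesssim\Lambda_x^{1/2}+\sum_k|\nu_{x+2}(f\Delta_k^-)|+\sum_k|\nu_x(f\Delta_k^+)|\,.
\end{equation}
Here, under $\nu_y$, the variable $\Delta_k^-$ is $\Delta_k$ evaluated on $(|\eta_{y-i}|)_{0\le i\le y}$, and $\Delta_k^+$ is $\Delta_k$ evaluated on $(|\eta_{y+i}|)_{0\le i\le n-y}$. They vanish if the excursion in question is shorter than $4$.

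The path $\zeta$ is uniform on a set of cardinality $\asymp2^nv_x$, it has at most three excursions, and a given path arises for at most two values of $x$. The same holds for $\zeta'$. Hence $\sum_xv_x\Lambda_x\lesssim G_n(f)$. We now apply Lemma~\ref{lem:shift} to one excursion, conditionally on the other. Since $v_x\asymp v_{x+2}$, we obtain
\[
\sum_xv_x\big(F(x+2)-F(x)\big)^2\lesssim(\log n)\,G_n(f)\,.
\]
By \eqref{eq:vx} we have $\sum_{y<x}1/v_y\lesssim n/v_x$ for $x\le n/2$, and $\sum_y1/v_y\lesssim n^4$. The claims follow by Cauchy--Schwarz and by symmetry.
\end{proof}

\section{Proof of Theorem~\ref{th:gap}}\label{sec:prgap}

The first two steps hold for any bounded $\xi$ and any $\delta>0$; they will be used again in Section~\ref{sec:prdis}. We set $J:=[\frac N{32},\frac{31N}{32}]$ and
\[
\rho_x:=\frac{Z^{\xi+\delta}_{0,x}}{K(x)}\,,\qquad Q_N:=\frac1{K(N)}\sum_{x\in J}Z^{\xi+\delta}_{0,x}\,Z^{\xi+\delta}_{x,N}\,.
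\]
Note that $\rho_x\gtrsim1$ and $K(N)\lesssim Z_N\le\rho_NK(N)$.

\step{1}
We bound the variance by merging excursions from left to right, always keeping the sign of the longer one.

Let $0=\tau_0<\dots<\tau_\cN=N$ be the zeros of $\eta$, and let $s_1,\dots,s_\cN$ be the signs of its excursions. Set $\sigma_1:=s_1$ and, for $j\ge2$,
\[
\sigma_j:=\sigma_{j-1}\ \text{ if }\tau_{j-1}>\tau_j/2\,,\qquad\sigma_j:=s_j\ \text{ otherwise}\,.
\]
The final sign $\sigma:=\sigma_\cN$ is an odd function of $\eta$, and it equals $\sgn(\eta_{N/2})$ if $\eta$ has no zero in $J$. Let $F_\pm$ be the average of $f$ over single excursions of length $N$ and sign $\pm$. We claim that
\begin{align}
\pi\big((f-F_\sigma)^2\big)&\lesssim\Big(\sum_{x\le N}\rho_x\Big)\,N\log N\;\cE(f)\,,\label{eq:within}\\
(F_+-F_-)^2&\lesssim\rho_N\,N^{5/2}\log N\;\cE(f)\,.\label{eq:between}
\end{align}
Relation \eqref{eq:between} follows from \eqref{eq:across} with $n=N$, because $G_N(f)\lesssim\sfG$.

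To prove \eqref{eq:within}, let $\Phi_j(\eta)$ be the average of $f$ over the paths which make a single excursion of sign $\sigma_j$ on $[0,\tau_j]$ and have the same zeros and signs as $\eta$ on $[\tau_j,N]$. Then $\Phi_\cN=F_\sigma$, while $\Phi_1$ is the conditional expectation of $f$ given all zeros and signs. Under this conditioning the excursions are independent and uniform. So \eqref{eq:poinc} and tensorization give $\pi((f-\Phi_1)^2)\lesssim N^2\cE(f)$, which is bounded by the right hand side of \eqref{eq:within}. Next,
\begin{equation}\label{eq:chain}
(\Phi_1-F_\sigma)^2\lesssim\sum_{j=2}^\cN j^2\,(\Phi_{j-1}-\Phi_j)^2\,.
\end{equation}

Consider the term $j$. Write $x:=\tau_{j-1}$, $n:=\tau_j$, $s:=\sigma_{j-1}$, $s':=s_j$, and let $\beta$ be the restriction of $\eta$ to $[n,N]$. Let $f^\beta$ be the function on $\Omega_n$ obtained by freezing $\beta$, and let $F^\beta$ be its averages, as in Proposition~\ref{pr:move}. Then $\Phi_{j-1}-\Phi_j$ is the conditional expectation, given the zeros and signs, of
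\[
d^\beta_{x,s,s'}:=F^\beta(x)-F^\beta(0)\ \text{ if }x\le n/2\,,\qquad d^\beta_{x,s,s'}:=F^\beta(x)-F^\beta(n)\ \text{ if }x>n/2\,.
\]

We multiply \eqref{eq:chain} by $w(\eta)$, sum over $\eta$ and use Jensen's inequality. Fix $(n,\beta,x,s,s')$. Since $j^2\lesssim e^{\delta(j-1)}$, the sum over $j$ and over the paths on $[0,x]$ contributes at most $CZ^{\xi+\delta}_{0,x}=C\rho_xK(x)$. The excursion on $[x,n]$ contributes at most $CK(n-x)$, and $K(x)K(n-x)=4v_x$. Let $w(\beta)$ be the weight of $\beta$ in the environment shifted by $n$. By \eqref{eq:down},
\[
Z_N\,\pi\big((\Phi_1-F_\sigma)^2\big)\lesssim\sum_{n,\beta}w(\beta)\sum_{x,s,s'}\rho_x\,v_x\,(d^\beta_{x,s,s'})^2\lesssim\Big(\sum_{x\le N}\rho_x\Big)N\log N\,\sum_{n,\beta}w(\beta)\,G_n(f^\beta)\,.
\]
A given path of $\Omega_N$ appears in the last sum only when $n$ is one of its zeros $\tau_1,\tau_2,\tau_3$, and then with a coefficient comparable to its weight. This sum is therefore $\lesssim\sfG$, and \eqref{eq:within} follows by \eqref{eq:G}.

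\step{2}
We construct test functions which locate the crossing point using all scales with equal weight. Let $a:=N^{1/4}$ and
\[
\chi(z):=\sgn(z)\min\Big\{1,\frac{\log(1+|z|)}{\log(1+a)}\Big\}\,,\qquad X(\eta):=\frac1N\sum_{i=1}^N\chi(\eta_i)\,.
\]
Call a site \emph{low} if $|\eta_i|\le a$. For the simple random walk, from any starting point, the mean number of low sites up to time $N$ is $\lesssim a\sqrt N$. By the Markov property its $12$-th moment is $\lesssim(a\sqrt N)^{12}$. Dividing by $K(n)\gtrsim N^{-3/2}$, we get for all $n\le N$
\begin{equation}\label{eq:low}
u_n\big(\text{there are more than $N/32$ low sites}\big)\lesssim N^{3/2}\,(a/\sqrt N)^{12}=N^{-3/2}\,.
\end{equation}
If $\eta$ has no zero in $J$ and the excursion covering $J$ has at most $N/32$ low sites, then $|X|>\frac34$ for large $N$. Moreover, since $\cN\lesssim e^{\delta\cN}$,
\begin{equation}\label{eq:zeroJ}
\pi\big(\cN\,;\ \eta\text{ has a zero in }J\big)\lesssim Q_N\,K(N)/Z_N\,.
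\end{equation}

Let $g$ be a $2$-Lipschitz function which is constant on $(-\infty,-\frac12]$ and on $[\frac12,\infty)$. For large $N$,
\[
|\nabla(g\circ X)|^2\lesssim\frac{W\,\ind_{\{|X|\le3/4\}}}{N^2(\log N)^2}\,,\qquad\text{where}\quad W:=\sum_{i=1}^N\frac1{(1+|\eta_i|)^2}\le N\,.
\]
By \eqref{eq:one}, the conditional mean of $W$ given the zeros is $\lesssim\cN\log N$. We use this bound and \eqref{eq:zeroJ} when there is a zero in $J$. Otherwise we use $W\le N$ and \eqref{eq:low}. This gives
\begin{equation}\label{eq:test}
\cE(g\circ X)\lesssim\frac{Q_NK(N)/Z_N+N^{-1/2}}{N^2\log N}\,.
\end{equation}

Take $g(t):=\max\{-1,\min\{1,2t\}\}$. Then $g\circ X$ is odd, hence centered. By \eqref{eq:low} it equals $\pm1$ on most single excursions, so its variance is $\gtrsim K(N)/Z_N$. Therefore
\begin{equation}\label{eq:gapup}
\gamma_1\lesssim\frac{Q_N+\rho_NN^{-1/2}}{N^2\log N}\,.
\end{equation}

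\step{3}
Under Assumption~\ref{ass} we have $\rho_x\lesssim1$ and $Q_N\lesssim N^{-1/2}$. Since
\begin{equation}\label{eq:var}
\Var_\pi(f)\le2\,\pi\big((f-F_\sigma)^2\big)+(F_+-F_-)^2\,,
\end{equation}
relations \eqref{eq:within}, \eqref{eq:between} and \eqref{eq:gapup} give $\Trel\asymp N^{5/2}\log N$.

If $f$ is orthogonal to $1$ and to $\sigma$, then it is orthogonal to $F_\sigma$. In this case $\pi(f^2)\lesssim N^2\log N\,\cE(f)$ by \eqref{eq:within}. The min-max principle yields $1/\gamma_2\lesssim N^2\log N$.

For the converse bound, consider the even function $f_0:=(1-2|X|)^+$. The paths made of two excursions with opposite signs, which meet in $[\frac{7N}{16},\frac{9N}{16}]$, have probability $\gtrsim N^{-1/2}$. By \eqref{eq:low}, most of them satisfy $|X|\le\frac14$, so $\pi(f_0^2)\gtrsim N^{-1/2}$. On the other hand, $\pi(f_0)\lesssim N^{-1/2}$ by \eqref{eq:low} and \eqref{eq:zeroJ}. Hence $\Var_\pi(f_0)\gtrsim N^{-1/2}$, and \eqref{eq:test} gives $\cE(f_0)/\Var_\pi(f_0)\lesssim1/(N^2\log N)$.

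The generator preserves even and odd functions. We have found a non-zero eigenvalue $\lesssim1/(N^2\log N)$ in each of the two classes, so $\gamma_2\lesssim1/(N^2\log N)$.\qed

\section{Proof of Theorem~\ref{th:mix}}\label{sec:prmix}

The main task is to show that, from any initial path, the density of the chain soon becomes small enough for the bound on $\gamma_2$ to apply. We set $H:=\sqrt{10N\log N}$ and $\cS:=\{\eta:\ \max_i|\eta_i|\le H\}$.

\step{1}
We show that the chain stays in $\cS$ during $[t_N,2t_N]$ with probability $1-o(1)$, uniformly in the initial path.

Under the monotone coupling, the chain stays below the heat-bath chain for $u_N$ started from the highest path. Indeed, the two update rules agree when both neighbors are at height at least $2$, and the second chain takes the upper value when both are at height $1$. By Lemma~\ref{lem:poinc}, the second chain has met a stationary copy by time $t_N$ with probability $1-o(1)$.

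The stationary copy makes on average at most $Nt_N\le N^4$ updates in $[t_N,2t_N]$, and $u_N(\cS^c)\lesssim N^{-6}$ by \eqref{eq:one}. This bounds the chain from above. The bound from below follows by symmetry.

\step{2}
Fix a constant $C_0$. We show that if $(\log N)^2\le s\le C_0N$ and $f$ is supported in a set $B\subset\cS$ with $\pi(B)\le e^{-s}$, then
\begin{equation}\label{eq:profile}
\pi(f^2)\lesssim N^{5/2}(\log N)^{9/4}\,s^{-5/4}\;\cE(f)\,.
\end{equation}

Let $m:=\lceil C_1N\sqrt{(\log N)/s}\,\rceil$, with $C_1$ to be chosen. We partition $\Omega_N$ into \emph{atoms} by recording the following data.
\begin{itemize}
\item In each cell $[km,(k+1)m)$ which contains a zero, we record the first and the last zero. We call the interval between them a \emph{window}.
\item Consecutive windows are joined by a single excursion, whose sign we record.
\item If such an excursion has length at least $2m$, we cut it into pieces with lengths in $[m,2m)$, by a fixed rule, and we record the heights at the cuts. Otherwise it forms one piece.
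\end{itemize}
Given an atom, windows and pieces are independent. A window of length $n<m$ is a pinning model in a shifted environment, which satisfies Assumption~\ref{ass} with the same constants. Its relaxation time is $\lesssim m^{5/2}\log m$, by \eqref{eq:within}, \eqref{eq:between} and \eqref{eq:var}. The pieces are covered by \eqref{eq:poinc}. By tensorization,
\begin{equation}\label{eq:atoms}
\pi\big(\Var(f\,|\,\text{atom})\big)\lesssim m^{5/2}\log N\;\cE(f)\,.
\end{equation}

Consider an atom which meets $\cS$. It has $O(N/m)$ windows and pieces, and each window has partition function $\gtrsim N^{-3/2}$. By the ballot theorem, a piece of length $r$ between heights $z$ and $z'$ has total weight at least
\[
\frac1{2r}\,\P(S_r=z'-z)\ge\frac{e^{-(z-z')^2/r}}{2r(r+1)}\,,
\]
where either $z=z'=0$, or $r\ge m$ and $|z-z'|\le H$. Since $Z_N\lesssim1$, the atom has probability at least $\exp(-C(N/m)^2\log N)$. This is larger than $2e^{-s}$ if $C_1$ is large.

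Thus $B$ has conditional probability at most $\frac12$ in every atom. By Cauchy--Schwarz, $\pi(f^2\,|\,\text{atom})\le2\Var(f\,|\,\text{atom})$. Then \eqref{eq:profile} follows from \eqref{eq:atoms}.

\step{3}
We apply the spectral profile argument of \cite{cf:GMT}. Run the chain from $\zeta$ up to time $t_N$, and from then on kill it outside $\cS$. Let $p_t$ be its density with respect to $\pi$ at time $t_N+t$, and let $U(t):=\pi(p_t^2)$. Then $U(0)\le1/\min\pi\le e^{C_0N}$ for a suitable $C_0$, and $U'=-2\cE(p_t)$.

The function $f:=(p_t-U/4)^+$ is supported in a subset of $\cS$ of probability at most $4/U$. It satisfies $\pi(f^2)\ge U/2$ and $\cE(f)\le\cE(p_t)$. By \eqref{eq:profile}, the quantity $s(t):=\log(U(t)/4)$ obeys
\[
s'\le-\frac{c\,s^{5/4}}{N^{5/2}(\log N)^{9/4}}\qquad\text{as long as }s\ge(\log N)^2\,.
\]
Integrating, we get $s(t_N)\le N^{2/5}$ for large $N$. By Step~1, the law $P_{2t_N}(\zeta,\cdot)$ is thus within $o(1)$ in total variation of $p\,\pi$, where $p:=p_{t_N}$ satisfies $\pi(p^2)\le4\exp(N^{2/5})$.

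\step{4}
Let $\varphi$ be a normalized eigenfunction for $\gamma_1$. We apply \eqref{eq:within} to $\varphi$, noting that $N^2\log N\,\gamma_1\to0$ and $\pi(\varphi)=\pi(\sigma)=0$. After possibly changing the sign of $\varphi$, we get $\varphi-\sigma\to0$ in $L^2(\pi)$. By \eqref{eq:zeroJ}, the same holds with $\bar\sigma:=\sgn(\eta_{N/2})$ in place of $\sigma$.

Since $\gamma_2t_N\gtrsim N^{2/5}(\log N)^2$, the spectral decomposition gives, uniformly in $\zeta$ and $t\ge t_N$,
\[
P_t\,p=\pi(p)+\pi(p\varphi)\,e^{-\gamma_1t}\,\varphi+o(1)\qquad\text{in }L^2(\pi)\,.
\]
We have $\pi(p)\to1$ and $\gamma_1t_N\to0$. The function $P_{t_N}p$ is non-negative with mass at most $1$. This forces first $\pi(p\varphi)=O(1)$, and then $|\pi(p\varphi)|\le1+o(1)$. The convergence in Theorem~\ref{th:mix} follows, with $m_N(\zeta)$ the point of $[-1,1]$ closest to $\pi(p\varphi)$.

Finally, $P_{3t_N}(1+\bar\sigma)=1+\bar\sigma+o(1)$ in $L^2(\pi)$. Averaging over $\zeta$ with law $(1+\bar\sigma)\pi$, we see that the mean of $m_N(\zeta)$ tends to $1$. Hence $\max m_N\to1$. The worst-case distance from $\pi$ at time $t\ge3t_N$ is therefore $\frac12e^{-\gamma_1t}+o(1)$, which gives the asymptotics of $\Tmix(\epsilon)$.\qed

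\section{Proof of Theorem~\ref{th:dis}}\label{sec:prdis}

Constants may now depend on $h$ and on the law of $\omega_1$, but not on the realization of $\omega$. Fix $\delta>0$ with $h+2\delta<h_c$, and also with $h+\delta<h_a$ in case $h<h_a$. Set
\[
A_a:=\sum_{b\ge a}Z^{\xi+2\delta}_{a,b}\,,\qquad B_b:=\sum_{a\le b}Z^{\xi+2\delta}_{a,b}\,.
\]
These are stationary ergodic sequences. They are a.s.\ finite, by \eqref{eq:mou} and by reflection.

\step{1}
We prove the upper bound $N^{5/2}\log N$. A path on $[a,b]$ with $j$ excursions has one of length at least $(b-a)/j$. We single it out, as in \cite{cf:AZ}, and bound $K$ at its length by $Cj^{3/2}K(b-a)$. Since $j^{3/2}\lesssim e^{\delta j}$, summing over the two remaining portions gives
\begin{equation}\label{eq:AB}
Z^{\xi+\delta}_{a,b}\lesssim A_a\,B_b\,K(b-a)\,.
\end{equation}
In particular $\rho_N\lesssim_\bbP1$.

Next we split $\sum_{x\le N}\rho_x$ according to the number $j$ of excursions. If $\theta>0$ is small, the paths with $j\le\theta\log N$ contribute $\lesssim N^{5/4}$, by \eqref{eq:conv} and because $\xi$ is bounded. The other paths contribute $\lesssim N^{3/2-\delta\theta}A_0$. Hence, by \eqref{eq:within} and \eqref{eq:var}, a.s.
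\begin{equation}\label{eq:reduce}
\Trel\le o(N^{5/2})+\sup_f\frac{(F_+-F_-)^2}{\cE(f)}\,.
\end{equation}
By \eqref{eq:between}, we get $\Trel\lesssim_\bbP N^{5/2}\log N$.

\step{2}
We prove the lower bounds. Fix $M$ with $\bbP(A_0\le M,\,B_0\le M)>0$. Let $I$ be the set of even $x\in[\frac N4,\frac{3N}4]$ with $A_x\le M$ and $B_x\le M$. By the ergodic theorem, $|I|\gtrsim N$ for large $N$, a.s.

The function $f:=|I|^{-1}\sum_{x\in I}\sgn(\eta_x)$ is odd, and it equals $\pm1$ on single excursions. Hence $\Var_\pi(f)\gtrsim K(N)/Z_N$. It only changes under flips which create or remove a zero in $I$. So, by \eqref{eq:AB},
\[
\gamma_1\lesssim\frac1{|I|^2K(N)}\sum_{x\in I}Z^\xi_{0,x}\,Z^\xi_{x,N}\lesssim A_0\,B_N\,N^{-5/2}\,.
\]
This gives $N^{5/2}\lesssim_\bbP\Trel$.

If $h<h_a$, then $\bbE[e^{\xi_1+\delta}]<1$, so $\bbE[Z^{\xi+\delta}_{a,b}]\lesssim K(b-a)$ by \eqref{eq:conv}. By independence, $\bbE[Q_N]\lesssim N^{-1/2}$. Then \eqref{eq:gapup} gives $N^{5/2}\log N\lesssim_\bbP\Trel$.

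\smallskip

It remains to remove the logarithm from the upper bound when $h>h_a$, which we assume from now on.

\step{3}
We find attractive stretches at each scale, by a rare stretch argument in the spirit of \cite{cf:BG}. Since $h>h_a$, there is $c>0$ with $\bbE[Z^\xi_{0,L}]\ge e^{cL}$ for large even $L$, see \cite[Ch.~2]{cf:Gia}. Also $Z^\xi_{0,L}\le e^{CL}$. Splitting the expectation according to the integer part of $\log Z^\xi_{0,L}$, we find $y=y_L\in[cL/2,CL]$ such that
\[
\bbP\big(Z^\xi_{0,L}\ge e^y\big)\ge e^{cL/2-y}\,.
\]

For large $k$, let $L=L_k$ be the smallest even integer with $e^{cL/4}\ge k^4$. Let $\ell=\ell_k$ be the largest even integer not exceeding $e^{y-cL/4}$. Then $L\asymp\log k$ and $k^4/2\le\ell\le k^C$. We call $[a,b]$ a \emph{$k$-trap} if $b-a=L$ and
\begin{equation}\label{eq:trap}
Z^\xi_{a,b}\ge k^4\,\ell\,.
\end{equation}
A given interval of length $L$ is a $k$-trap with probability at least $k^4/(2\ell)$. Hence an interval of length $\ell$ contains no $k$-trap with probability at most $e^{-k}$, for large $k$.

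Fix $k_0$ so large that these bounds hold for $k\ge k_0$, together with $\ell_k^3\le2^k$. We say that $x\in[0,N]$ is \emph{$k$-regular} if $k\ge k_0$, $N-x\ge2\ell^3$, and $[x,x+\ell]$ contains a $k$-trap. Let $n_k$ be the number of $x$ which are not $k$-regular. Then $\bbE[n_k]\lesssim Ne^{-k}+k^C$, and therefore
\begin{equation}\label{eq:Y}
Y_N:=1+\sum_{k\le\log_2N}\sqrt{n_k/N}\qquad\text{satisfies}\qquad\sup_N\,\bbE[Y_N]<\infty\,.
\end{equation}

\step{4}
We use the notation of Proposition~\ref{pr:move} with $n=N$ and $(s,s')=(+,-)$, so that $F(N)=F_+$ and $F(0)=F_-$. For $D\subset\Omega_N$, let $\sfG(D)$ be the sum in \eqref{eq:G} restricted to $D$. Since $v_x\gtrsim N^{-3}$,
\begin{equation}\label{eq:sums}
\sum_x\Lambda_x+\sum_x\nu_x(|\nabla f|^2)\lesssim N^3\,\sfG\,.
\end{equation}

Fix a $k$-regular $x$ for which $\Delta:=\Delta_k^-$ does not vanish identically under $\nu_x$. Fix a $k$-trap $[a,b]\subset[x,x+\ell]$. Let $D^*_x$ be the set of paths whose first excursion is positive and ends at $a$, and whose last excursion is negative and starts at $b$. Let $D_x$ be the set of paths whose first excursion ends in $[x,x+\ell]$. We claim that
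\begin{equation}\label{eq:claim}
\nu_x(f\Delta)^2\lesssim\frac{N^3}{k^4\,\ell}\,\sfG(D^*_x)+k^C4^{-k}\,N^3\,\sfG(D_x)+k^{-4}\,\nu_x(|\nabla f|^2)\,.
\end{equation}

Set $r:=\ell^3$ and let $O:=(\eta_i)_{|i-x|\ge r}$ be the \emph{outer part} of the path. Since $m_k>r$, the variable $\Delta$ is a function of $O$. Let $\mathcal A:=\{|\eta_{x+r}|\le\ell^2\}$. By \eqref{eq:one}, we have $\nu_x(\mathcal A^c)\lesssim e^{-\ell/4}\lesssim k^{-4}$.

Given $x\le a'\le b'\le x+\ell$ and a path $\beta$ from $0$ to $0$ on $[a',b']$, let $\nu_{a',b',\beta}$ be the uniform law on the paths made of a positive excursion on $[0,a']$, then $\beta$, then a negative excursion on $[b',N]$. On $\mathcal A$, the law of $O$ under $\nu_x$ has density $\psi^-(\eta_{x-r})\,\psi^+(|\eta_{x+r}|)$ with respect to its law under $\nu_{a',b',\beta}$, where
\[
\psi^-(z):=\frac{q_r(z)}{q_{r+a'-x}(z)}\,\frac{K(a')}{K(x)}\,,\qquad\psi^+(z):=\frac{q_r(z)}{q_{r-b'+x}(z)}\,\frac{K(N-b')}{K(N-x)}\,.
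\]
By \eqref{eq:ratio}, we have $\psi^-\le(1+4/r)^\ell$, and $\psi^+(z)\lesssim(1+C\ell^{-2})^\ell$ for $z\le\ell^2$. So \emph{this density is bounded on $\mathcal A$}.

Let $\nu^*:=\pi(\,\cdot\,|\,D^*_x)$, which is a mixture over $\beta$ of the laws $\nu_{a,b,\beta}$. Set $\bar f:=\nu_x(f\,|\,O)$ and $f^*:=\nu^*(f\,|\,O)$. With $\psi^\pm$ taken at $(a',b')=(a,b)$, we can write
\begin{equation}\label{eq:three}
\nu_x(f\Delta)=\nu^*\big(f\Delta\,\psi^-\psi^+\ind_{\mathcal A}\big)+\nu_x\big((\bar f-f^*)\,\Delta\,\ind_{\mathcal A}\big)+\nu_x\big(f\Delta\,\ind_{\mathcal A^c}\big)\,.
\end{equation}
We show that these three terms give the three terms of \eqref{eq:claim}.

\smallskip

\emph{First term.} Under $\nu^*$, condition on the path outside $(x-m_{k+1},a)$. The factor $\psi^+\ind_{\mathcal A}$ is then constant and bounded. The variable $\Delta\psi^-$ is conditionally centered, because $\nu_x(\Delta\,|\,\eta_i,\,i\le x-m_{k+1})=0$. Moreover $\nu^*((\Delta\psi^-)^2)=\nu_x(\Delta^2\psi^-)\lesssim4^{-k}$.

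We apply \eqref{eq:poinc} on an interval of length $\lesssim2^k$, and find that the square of the first term is $\lesssim\nu^*(|\nabla f|^2)$. By \eqref{eq:trap}, the total weight of $D^*_x$ is $\gtrsim N^{-3}k^4\ell$. This gives the first term of \eqref{eq:claim}.

\smallskip

\emph{Second term.} For each $\beta$, we can go from $\nu_x=\nu_{x,x,\varnothing}$ to $\nu_{a,b,\beta}$ in at most $k^C$ moves, through laws $\nu_{a',b',\beta'}$ with $b'-a'\le L$. A move is either a flip inside $\beta'$, or the transfer of a two-step excursion between $\beta'$ and an adjacent long excursion of the same sign. Indeed, we first carry the zero from $x$ to $a$, as in the proof of Proposition~\ref{pr:move}. We then detach $L/2$ two-step excursions from the last excursion, and turn them into $\beta$ with at most $L^2$ flips.

Fix $O\in\mathcal A$ in the support of $\nu_x$, and consider one move. We claim that the squared change in the conditional mean of $f$ given $O$ is at most $k^C$ times the sum of the conditional means of $|\nabla f|^2$ under the two laws. This is clear for a flip. For a transfer, take the law in which the long excursion is longer, and condition this excursion to be at height $\pm1$ three steps from its endpoint; one flip then produces the other law. By \eqref{eq:cond}, the conditioning has probability $\gtrsim1/r$. By \eqref{eq:poinc}, on an interval of length at most $2r$, it changes the mean of $f$ by an amount whose square is $\lesssim r^3$ times the conditional mean of $|\nabla f|^2$. This proves the claim.

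We integrate over $O\in\mathcal A$ under $\nu_x$, using the bound on the density. Each intermediate law is uniform on a subset of $D_x$, where $w$ is constant, with total weight $\gtrsim e^{-CL}N^{-3}\ge k^{-C}N^{-3}$. Summing over the moves and averaging over $\beta$, we get
\[
\nu_x\big((\bar f-f^*)^2\,\ind_{\mathcal A}\big)\lesssim k^C\,N^3\,\sfG(D_x)\,.
\]
Since $\nu_x(\Delta^2)\lesssim4^{-k}$, Cauchy--Schwarz gives the second term of \eqref{eq:claim}.

\smallskip

\emph{Third term.} We apply \eqref{eq:scale} conditionally on the negative excursion, which determines $\mathcal A$. By Cauchy--Schwarz, the square of the third term is $\lesssim\nu_x(\mathcal A^c)\,\nu_x(|\nabla f|^2)$. This completes the proof of \eqref{eq:claim}.

\step{5}
For fixed $k$, a given path belongs to at most $\ell$ of the sets $D_x\supset D^*_x$. By \eqref{eq:claim} and \eqref{eq:sums}, the sum of $\nu_x(f\Delta_k^-)^2$ over the $k$-regular $x$ is therefore $\lesssim k^{-4}N^3\sfG$. For the other $x$ we use the bound $\nu_x(f\Delta_k^-)^2\lesssim\nu_x(|\nabla f|^2)$, which follows from \eqref{eq:scale}. By Cauchy--Schwarz in $x$,
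\[
\sum_k\sum_x|\nu_x(f\Delta_k^-)|\lesssim\sum_{k\le\log_2N}\Big(k^{-2}+\sqrt{n_k/N}\Big)\sqrt{N^4\,\sfG}\lesssim Y_N\sqrt{N^4\,\sfG}\,.
\]
By reflection, using traps to the left of $x$, the same bound holds for $\Delta_k^+$, with a variable $Y_N'$ which also satisfies \eqref{eq:Y}. Furthermore $\sum_x\Lambda_x^{1/2}\lesssim\sqrt{N^4\,\sfG}$ by \eqref{eq:sums}. Summing \eqref{eq:onestep} over $x$ and using \eqref{eq:G}, we obtain for every $f$
\[
(F_+-F_-)^2\lesssim(Y_N+Y_N')^2\,N^4\,Z_N\,\cE(f)\lesssim(Y_N+Y_N')^2\,\rho_N\,N^{5/2}\,\cE(f)\,.
\]
The factor $(Y_N+Y_N')^2\rho_N$ is bounded in probability. By \eqref{eq:reduce}, we conclude that $\Trel\lesssim_\bbP N^{5/2}$.\qed

\begin{thebibliography}{CLMST12}

\bibitem[AZ14]{cf:AZ}
K.~S. Alexander and N. Zygouras,
\textit{Path properties of the disordered pinning model in the delocalized regime},
Ann. Appl. Probab. {\bf 24} (2014), 599--615.

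\bibitem[BG04]{cf:BG}
T. Bodineau and G. Giacomin,
\textit{On the localization transition of random copolymers near selective interfaces},
J. Stat. Phys. {\bf 117} (2004), 801--818.

\bibitem[CLMST12]{cf:CLMST}
P. Caputo, H. Lacoin, F. Martinelli, F. Simenhaus and F.~L. Toninelli,
\textit{Polymer dynamics in the depinned phase: metastability with logarithmic barriers},
Probab. Theory Related Fields {\bf 153} (2012), 587--641.

\bibitem[CMT08]{cf:CMT}
P. Caputo, F. Martinelli and F.~L. Toninelli,
\textit{On the approach to equilibrium for a polymer with adsorption and repulsion},
Electron. J. Probab. {\bf 13} (2008), 213--258.

\bibitem[Car18]{cf:Car}
F. Caravenna,
\textit{On the maximum of conditioned random walks and tightness for pinning models},
Electron. Commun. Probab. {\bf 23} (2018).

\bibitem[Gia07]{cf:Gia}
G. Giacomin,
\textit{Random polymer models},
Imperial College Press (2007).

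\bibitem[GLT11]{cf:GLT}
G. Giacomin, H. Lacoin and F.~L. Toninelli,
\textit{Disorder relevance at marginality and critical point shift},
Ann. Inst. H. Poincar\'e Probab. Statist. {\bf 47} (2011), 148--175.

\bibitem[GMT06]{cf:GMT}
S. Goel, R. Montenegro and P. Tetali,
\textit{Mixing time bounds via the spectral profile},
Electron. J. Probab. {\bf 11} (2006), 1--26.

\bibitem[Lac14]{cf:Lac}
H. Lacoin,
\textit{The scaling limit of polymer pinning dynamics and a one dimensional Stefan freezing problem},
Comm. Math. Phys. {\bf 331} (2014), 21--66.

\bibitem[Mou12]{cf:Mou}
J.-C. Mourrat,
\textit{On the delocalized phase of the random pinning model},
S\'eminaire de Probabilit\'es XLIV, Lecture Notes in Math. {\bf 2046}, Springer (2012), 401--407.

\bibitem[Wil04]{cf:Wil}
D.~B. Wilson,
\textit{Mixing times of lozenge tiling and card shuffling Markov chains},
Ann. Appl. Probab. {\bf 14} (2004), 274--325.

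\bibitem[Yan21]{cf:Yan}
S. Yang,
\textit{Cutoff for polymer pinning dynamics in the repulsive phase},
Ann. Inst. H. Poincar\'e Probab. Statist. {\bf 57} (2021), 1306--1335.

\end{thebibliography}
\end{document}
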